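\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\of}{\subseteq}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Few large cardinals in HOD]{How few large cardinals can HOD have?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there can be a proper class of supercompact cardinals, none weakly compact in $\HOD$, while $\HOD$ has no strongly compact cardinals and no $\Sigma_2$-reflecting cardinals, and hence no strong cardinals. Answering a question of Cheng, Friedman and Hamkins, we also prove that there can be a proper class of strong cardinals with no measurable cardinal in $\HOD$. The same holds for subcompact cardinals. Under a condition on cardinal arithmetic that holds in our models, this is sharp: a normal measure concentrating on subcompact cardinals yields measurable cardinals in $\HOD$.
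\end{abstract}

\maketitle

\section{Introduction}

Cheng, Friedman and Hamkins \cite{CFH} produced a model with a proper class of supercompact cardinals, none of them weakly compact in $\HOD$, whose $\HOD$ has no supercompact cardinal. They obtained parallel theorems for measurable and for strong cardinals. Each of these theorems removes from $\HOD$ the one kind of large cardinal under consideration. This article is about how much more can be removed.

\begin{question}\label{Q.main}\
\begin{enumerate}
\item Which large cardinals can be absent from $\HOD$ when there is a proper class of supercompact cardinals?
\item Which large cardinals in $V$ imply that $\HOD$ has a measurable cardinal?
\end{enumerate}
\end{question}

Concerning (1), Theorem~\ref{T.sc} strengthens the main theorem of \cite{CFH} by eliminating from $\HOD$ all strongly compact and all $\Sigma_2$-reflecting cardinals. The latter include the strongly unfoldable, strong and supercompact cardinals. Measurable cardinals cannot be eliminated in this situation, by a theorem of Woodin (see \cite{Woodin,Cheng}) that appears in \cite{CFH} as a conjecture.

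Concerning (2), it is asked in \cite[Section~4]{CFH} whether a strong cardinal, or a proper class of them, is compatible with there being no measurable cardinal in $\HOD$. Theorem~\ref{T.strong} answers this affirmatively, preserving every measurable and every strong cardinal. Theorem~\ref{T.sub} reaches a proper class of subcompact cardinals, and so also a proper class of Woodin, superstrong and $1$-extendible cardinals. Theorem~\ref{T.limit} shows that a measurable subcompact cardinal is already too much, provided that $\HOD$ computes successors of inaccessible cardinals correctly and satisfies the $\GCH$ at inaccessible cardinals. We have not been able to remove this proviso. Without it, Theorem~\ref{T.zfc} gives the upper bound of a cardinal $\kappa$ that is $(2^{2^\kappa})^+$-supercompact.

Work since \cite{CFH} has concentrated on how a given large cardinal appears in $\HOD$. Goldberg \cite{Goldberg} showed that under the $\HOD$ hypothesis a supercompact cardinal is supercompact in an inner model close to $\HOD$. Goldberg and Poveda \cite{GOP} answered another question of \cite{CFH} by making the least supercompact cardinal strongly compact but not supercompact in $\HOD$. Lower bounds on the largeness in $\HOD$ of certain measurable cardinals are given in \cite{AFF,BCGHP}. To our knowledge the question about strong cardinals had remained open.

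Our ground models satisfy the $\GCH$. Since we code into the continuum function, the extensions do not. Ground models and generic classes are allowed as predicates in class forcing arguments. The standard facts that we use are collected in Section~\ref{S.appendix}.

\section{Supercompact cardinals, with no strong cardinals in HOD}\label{S.sc}

The method of \cite{CFH}, which builds on Kunen \cite{Kunen}, is to make a generic tree ordinal definable while hiding a branch through it. We use a simple tree for this purpose. Write $s=^*t$ if the functions $s$ and $t$ have the same domain and differ at only finitely many places. For $f:\lambda\to2$, let $T(f)$ be the tree whose level $\gamma<\lambda$ is
$$T(f)_\gamma=\{t\in 2^\gamma\mid t=^*f\res\gamma\}.$$
Finite changes to $f$ do not change $T(f)$.

\begin{lemma}\label{L.tree}
Suppose that $\lambda$ is regular and uncountable, $f:\lambda\to2$, and $N$ is an inner model of $\mathrm{ZFC}$ with $T=T(f)\in N$ and $f\notin N$. Then in $N$:
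\begin{enumerate}
\item $T$ has no cofinal branch.
\item There is no countably complete ultrafilter $U$ on a set $E$, together with a sequence of functions $X_\gamma:E\to T_\gamma$ for $\gamma<\lambda$, such that $\{i\mid X_\beta(i)\of X_\gamma(i)\}\in U$ whenever $\beta<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\res\gamma=^*f\res\gamma$ for all $\gamma<\lambda$, then $u=^*f$, because $\lambda$ has uncountable cofinality. This gives (1). For (2), work in $N$ and let $u(\xi)$ be the $U$-almost constant value of $X_\gamma(i)(\xi)$, which does not depend on $\gamma>\xi$. If $u\res\gamma$ differed from some $t\in T_\gamma$ on a countably infinite set, then by countable completeness so would some $X_\gamma(i)$. This is impossible, so $u$ gives a cofinal branch.
\end{proof}

A cardinal $\delta$ is \emph{$\Sigma_2$-reflecting} if it is inaccessible and $V_\delta\prec_{\Sigma_2}V$.

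\begin{theorem}\label{T.sc}
Assume the $\GCH$ and that there is a proper class of supercompact cardinals. Then there is a class forcing extension in which
\begin{enumerate}
\item the supercompact cardinals are exactly those of the ground model;
\item no supercompact cardinal is weakly compact in $\HOD$;
\item $\HOD$ has no strongly compact cardinals and no $\Sigma_2$-reflecting cardinals.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the class of supercompact cardinals of $V$. By class forcing that adds no sets, we may assume that we have a global well-order and a closed unbounded class $C$ of singular cardinals. The proper class $S'=\{\min(S\setminus c)\mid c\in C\}$ has no inaccessible limit point, and none of its members is a limit point of $S$. Call $\lambda$ \emph{marked} if it is inaccessible and $2^{\lambda^+}>\lambda^{++}$. Let $\Phi$ be the statement that every marked cardinal is weakly compact and is not a limit point of $S$. We shall arrange that in $\HOD$ this statement fails exactly on $S'$.

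For $x\of\beta$, let $\Code(\beta,x)$ be the full-support product of the posets $\Add(\beta^{+\xi+3},\beta^{+\xi+5})$ for $\xi\in x$. It is weakly homogeneous and ${<}\beta^{+3}$-directed closed. If the $\GCH$ holds from $\beta^{++}$ to the next inaccessible, it codes $x$ into the continuum function in the manner of McAloon \cite{McAloon}.

\step{The preparation.}
For inaccessible $\beta\notin S$, let $\rho(\beta)$ be the least $\theta\geq\beta$ such that $\beta$ is not $\theta$-supercompact. A cardinal that is supercompact up to a supercompact cardinal is supercompact, so $\rho(\beta)<\min(S\setminus\beta)$. Let $\LL$ be the following Easton-support iteration, a restricted form of the lottery preparation \cite{Lottery}. It begins by adding a Cohen real. At $\kappa\in S'$ it forces with $\Add(\kappa^+,\kappa^{+++})$. An inaccessible $\beta\notin S$ is a \emph{lottery stage} if $\rho(\beta')<\beta$ for all earlier lottery stages $\beta'$. At such a stage we force with the lottery sum of all ${<}\beta$-directed closed posets in $H_{\rho(\beta)}$ that force $\Phi$. Let $K\of\LL$ be generic.

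\begin{claim}
Suppose that $\kappa\in S$, that $\R\in V[K_\kappa]$ is ${<}\kappa$-directed closed and forces $\Phi$, and that $g\of\R$ is generic. For all sufficiently large inaccessible $\theta$, there is in $V[K_\kappa][g]$ a $\theta$-supercompactness embedding $j$ with critical point $\kappa$ such that $j(S\cap\kappa)\cap[\kappa,\theta]=\emptyset$ and $|j(\kappa^+)|=\theta^+$.
\end{claim}

To see this, take $\theta$ above the rank of $\R$, and a $\theta$-supercompactness ultrapower $j:V\to M$ such that $\kappa$ is not $\theta$-supercompact in $M$. Then $\rho^M(\kappa)=\theta$. So $M$ has no supercompact cardinal in $[\kappa,\theta]$, the cardinal $\kappa$ is a lottery stage of $j(\LL_\kappa)$, and the next stage is above $\theta$. The marked cardinals of $M[K_\kappa][g]$ are those of $V[K_\kappa][g]$. They lie below $\theta$, are weakly compact in both models, and are not limit points of $j(S\cap\kappa)$. Thus $\R$ occurs in the lottery at $\kappa$. Choosing it, we lift $j$ by Laver's argument \cite{Laver}: Lemma~\ref{L.lift}(1) provides a generic for the ${\leq}\theta$-closed tail of $j(\LL_\kappa)$, and then a generic for $j(\R)$ below a master condition. This proves the claim.

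By induction, every $\LL_\nu$ forces $\Phi$. Lottery stages preserve $\Phi$ by definition. Stage $\kappa\in S'$ marks only $\kappa$, which is weakly compact by the claim applied to trivial forcing. If $\nu$ is a limit of nontrivial stages, then the status of each $\lambda<\nu$ was settled earlier, and no $\lambda\geq\nu$ is marked.

So $V'=V[K]$ satisfies $\Phi$, and the marked members of $S$ are the members of $S'$. By reflection there are unboundedly many lottery stages $\beta$ for which $\rho(\beta)$ is an inaccessible above $\beta$. By density, each set of ordinals $x\in V'$ is coded by $\Code(\beta,x)$ at one of them.

\step{The main forcing.}
For $\kappa\in S$, let $\Q_\kappa$ add a Cohen function $f_\kappa:\kappa\to2$ and then force with $\Code(\kappa,x_\kappa)$. Here $x_\kappa\of\kappa$ codes $T(f_\kappa)$ relative to an enumeration of $2^{<\kappa}$ fixed in $V[K_\kappa]$. Let $\Q$ be the Easton product of the $\Q_\kappa$ in $V'$, and let $V^*=V'[H]$ be the extension.

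If $\lambda$ is inaccessible, then $\Q\res\lambda$ and the Cohen forcing at $\lambda$, if any, have size at most $\lambda$, and the remaining forcing adds no subsets to $\lambda^{++}$. So $\Q$ does not affect whether an inaccessible is marked. For the same reason, it does not disturb the codes laid down by $\LL$, and its factors do not disturb each other's codes. Hence $V'\of\HOD^{V^*}$ and $T(f_\kappa)\in\HOD^{V^*}$.

Fix $\kappa<\nu$ in $S$, and let $\R=\LL_{[\kappa,\nu)}*(\Q\res[\kappa,\nu))$. This forcing is ${<}\kappa$-directed closed in $V[K_\kappa]$, and we check that it forces $\Phi$. A marked $\lambda$ is not a limit point of $S$, so $\Q\res\lambda$ is small. The only other subsets of $\lambda$ that $\Q$ adds come from $f_\lambda$, in case $\lambda\in S$. In that case $\lambda$ is weakly compact in $V[K_\lambda][f_\lambda]$, by the claim applied to $\Add(\lambda,1)$. So $\lambda$ remains weakly compact in either case.

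Now take $j$ from the claim for this $\R$. As in \cite{CFH}, the forcing $j(\Q\res\kappa)$ is the product of $\Q\res\kappa$ with a ${\leq}\theta$-closed poset, for which Lemma~\ref{L.lift}(1) provides a generic. So $j$ lifts through $H\res\kappa$ as well. Thus $\kappa$ is supercompact in $V[K_\nu][H\res\nu]$, and this model has the same $V_\nu$ as $V^*$. Since $\nu$ was arbitrary, $\kappa$ is supercompact in $V^*$. No supercompact cardinals are created, by Lemma~\ref{L.approx}.

\step{The large cardinals of $\HOD$.}
Suppose that a formula $\varphi$ with ordinal parameters defines $f_\kappa$ in $V^*$. View $V^*$ as obtained by adding first the other coordinates of $H$, then $f_\kappa$, and then the code. By homogeneity, the trivial condition of $\Code(\kappa,x_\kappa)$ forces that $\varphi$ defines $f_\kappa$, and some initial segment $p$ of $f_\kappa$ forces this to be so. Changing one value of $f_\kappa$ beyond $p$ gives another generic through $p$, with the same extension, the same tree and the same coding poset. So $\varphi$ defines that function too, which is absurd. Hence $f_\kappa\notin\HOD$.

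By Lemma~\ref{L.tree}, $T=T(f_\kappa)$ is a $\kappa$-Aronszajn tree in $\HOD$, which gives (2). Also, $\HOD$ has no countably complete uniform ultrafilter on $\kappa$. Otherwise, choose $t_i\in T_i$ in $\HOD$ and apply Lemma~\ref{L.tree}(2) to functions with $X_\gamma(i)=t_i\res\gamma$ for $i\geq\gamma$. Since $S$ is unbounded, $\HOD$ has no strongly compact cardinals.

Finally, suppose that $\lambda\notin S$ is marked in $\HOD$. Then it is marked in $V'$, so it is weakly compact there, and all its subsets in $V^*$ lie in a small forcing extension of $V'$. If $t\in\HOD$ is a $\lambda$-tree on $\lambda$, then $V'[t]$ is a small forcing extension of $V'$ by Lemma~\ref{L.inter}. So $t$ has a cofinal branch in $V'[t]\of\HOD$. It follows that $S'$ is precisely the class of cardinals that are marked but not weakly compact in $\HOD$. If $\delta$ is inaccessible in $\HOD$, then $\eta=\sup(S'\cap\delta)<\delta$. The $\Sigma_2$ statement ``some marked cardinal above $\eta$ is not weakly compact'' holds in $\HOD$ and fails in $V_\delta^{\HOD}$. So $\delta$ is not $\Sigma_2$-reflecting in $\HOD$.
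\end{proof}

\section{Strong cardinals, with no measurable cardinals in HOD}\label{S.strong}

Gitik and Hamkins showed that every normal measure concentrates on cardinals that are weakly compact in $\HOD$ (see \cite[Section~4]{CFH}). Below a strong cardinal, therefore, many measurable cardinals $\alpha$ have the tree property in $\HOD$, and an $\alpha$-Aronszajn tree cannot prevent them from being measurable there. We instead use a tree of height $\alpha^+$, and force that every measure on $\alpha$ computes a branch through it. Trees inside quotients of $P(\alpha)$ are used for a different purpose in \cite{FMZ}.

Let $\alpha$ be inaccessible and $T=T(f)$, where $f:\alpha^+\to2$. A condition $p$ in $\R(T)$ consists of an ordinal $\delta_p<\alpha$, a set $a_p\in[\alpha^+]^{<\alpha}$, and a function $p$ on $\delta_p\times a_p$ with $p(i,\gamma)\in T_\gamma$. We call $i$ a \emph{column} and $\gamma$ a \emph{row}. Put $q\leq p$ if $\delta_q\geq\delta_p$, $a_q\supseteq a_p$, $q\supseteq p$, and
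$$q(i,\beta)\of q(i,\gamma)\quad\text{whenever $\delta_p\leq i<\delta_q$ and $\beta<\gamma$ are in $a_p$.}$$

This forcing is ${<}\alpha$-closed, with unions as lower bounds. The levels of $T$ have size at most $\alpha$, and two conditions with the same $\delta$ that agree on their common rows are compatible. So it is $\alpha^+$-c.c., by the $\Delta$-system lemma. We can add a row to a condition arbitrarily, and we can add a column by using the initial segments of a single node of $T$. The generic therefore gives functions $X_\gamma:\alpha\to T_\gamma$ such that, for $\beta<\gamma$, we have $X_\beta(i)\of X_\gamma(i)$ for all sufficiently large $i$. A condition $p$ belongs to the generic filter just in case it agrees with these functions and the $X_\gamma(i)$ for $\gamma\in a_p$ form a chain for every $i\geq\delta_p$. In particular, this depends only on the rows in $a_p$.

\step{The construction.}
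Starting with a model $V_0$ of the $\GCH$, add a Cohen real and call the result $V$. Fix a class $I$ of Mahlo cardinals. Let $\F$ be the Easton product of $\Add(\alpha^+,1)$ for $\alpha\in I$. It adds functions $f_\alpha:\alpha^+\to2$, and we put $T_\alpha=T(f_\alpha)$. The proper initial segments of $f_\alpha$ lie in $V$, so $T_\alpha\of V$. Let $V[\vec T]=\bigcup_\lambda V[\vec T\res\lambda]$. This is an inner model of $\mathrm{ZFC}$ in $V[\vec f]$, since by Easton's lemma its rank initial segments stabilize.

A \emph{coding point} is a cardinal $c=\mu^{+3}$ with $\mu$ a limit cardinal. Working in $V[\vec T]$, let $\P$ be the Easton-support iteration that forces with $\R(T_\alpha)$ at each $\alpha\in I$, and with the lottery sum of $\Add(c,c^{++})$ and trivial forcing at each coding point $c$. Let $G\of\P$ be generic over the larger model $V[\vec f]$, and put
$$V_1=V[\vec f][G],\qquad W=V[\vec T][G].$$
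For Mahlo $\alpha$, put $N_\alpha=V[\vec f\res\alpha][G_\alpha]$ and $W_\alpha=V[\vec T\res\alpha][G_\alpha]$. These are $\alpha$-c.c.\ extensions of $V$ by forcing of size $\alpha$.

Let $\Y_\alpha$ be $\R(T(0))$ as computed in $W_\alpha$, where $0$ is the constant function on $\alpha^+$. We identify its values with finite sets. An \emph{array} is a function $Y$ on $\alpha\times\alpha^+$ with $Y(i,\gamma)\in[\gamma]^{<\omega}$. We write $Y\res\gamma$ for its restriction to the rows below $\gamma$, and $\oplus$ for pointwise addition modulo $2$. For $\alpha\in I$, adding $f_\alpha\res\gamma$ to the entries in each row $\gamma$ is an isomorphism of $\R(T_\alpha)$ with $\Y_\alpha$. So
$$Y_\alpha(i,\gamma)=X_\gamma(i)\oplus(f_\alpha\res\gamma)$$
defines an array that is $\Y_\alpha$-generic over $V[\vec f][G_\alpha]$. Note that $Y_\alpha\res\gamma\in W$ for every $\gamma<\alpha^+$.

The iteration $\P$ is not highly closed in $V[\vec f]$, so we need the following lemma. Write $V^{(\lambda)}=V[\vec T\res\lambda][\vec f\res[\lambda,\infty)]$. Sequences are always sequences of ordinals.

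\begin{lemma}\label{L.factor}
Let $\lambda$ be regular in $V$.
\begin{enumerate}
\item The part of $\P$ after stage $\lambda$ is ${\leq}\lambda$-closed in $V^{(\lambda)}[G_{\lambda+1}]$, and $V[\vec f][G_{\lambda+1}]$ extends this model by forcing of size at most $\lambda$. The models $V^{(\lambda)}[G]$ and $W$ have the same $\lambda$-sequences.
\item $V_1$ has the same cofinalities as $V$, and $2^\alpha=\alpha^+$ in $V_1$ for inaccessible $\alpha$. For a coding point $c$, we have $2^c=c^{++}$ in $V_1$ just in case the lottery at $c$ chose $\Add(c,c^{++})$.
\item Let $\alpha$ be Mahlo. The ${<}\alpha$-sequences of $V_1$ and $W$ lie in $N_\alpha$ and $W_\alpha$, respectively. If $\alpha\notin I$, the $\alpha^+$-sequences of $V_1$ lie in $N_\alpha$. If $\alpha\in I$, each $\alpha$-sequence of $V_1$ lies in $N_\alpha[Y_\alpha\res\gamma]$ for some $\gamma<\alpha^+$.
\end{enumerate}
\end{lemma}

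\begin{proof}
The product $\F\res\lambda$ has size at most $\lambda$, and the rest of $\F$ is ${\leq}\lambda$-closed. So $V[\vec T\res\lambda]$, $V[\vec T]$ and $V^{(\lambda)}$ have the same $\lambda$-sequences. The forcing $\P_{\lambda+1}$ is $\lambda^+$-c.c.\ in $V[\vec f]$. Indeed, it has size at most $\lambda$ except possibly for a last step $\R(T_\lambda)$ or $\Add(c,c^{++})$, to which the $\Delta$-system argument applies. Considering nice names, we see that $V[\vec T][G_{\lambda+1}]$ and $V^{(\lambda)}[G_{\lambda+1}]$ have the same $\lambda$-sequences. The rest of $\P$ is ${\leq}\lambda$-closed in the first of these models, and hence in the second. The forcing that restores $\vec f\res\lambda$ is a quotient of $\F\res\lambda$. This proves (1).

By Easton's lemma, the rest of $\P$ adds no $\lambda$-sequences to $V[\vec f][G_{\lambda+1}]$. So for every regular $\lambda$, we reach $V_1$ by forcing that is first ${\leq}\lambda$-closed, then $\lambda^+$-c.c., and then ${\leq}\lambda$-distributive. Statements (2) and (3) follow by considering nice names for the $\lambda^+$-c.c.\ part. In the last case of (3), such a name mentions only boundedly many rows.
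\end{proof}

\begin{lemma}\label{L.hod}
In $V_1$ we have $W\of\HOD$, and if $\alpha\in I$, then $f_\alpha\notin\HOD$ and $\alpha$ is not measurable in $\HOD$.
\end{lemma}

\begin{proof}
By density, each set of ordinals in $W$ is copied by the lottery choices on some block of coding points. So $W\of\HOD$, by Lemma~\ref{L.factor}(2).

Suppose that $r\in G$ forces over $V[\vec f]$ that a formula $\varphi$ with ordinal parameters defines $f_\alpha$. Since $r\in V[\vec T]$, we can define $r$ from an initial segment of $\vec T$ and a parameter in $V$. Some $p$ in the $\F$-generic filter forces that the condition so defined forces $\varphi$ to define $\dot f_\alpha$. Change one value of $f_\alpha$ outside the domain of $p(\alpha)$. The new generic still contains $p$, and it gives the same $V[\vec f]$, $\vec T$, $\P$ and $r$. So $r$ forces $\varphi$ to define two different functions, a contradiction.

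Thus $\HOD$ contains $T_\alpha$ and $\langle X_\gamma\mid\gamma<\alpha^+\rangle$ but not $f_\alpha$. By Lemma~\ref{L.tree}(2), it has no measure on $\alpha$.
\end{proof}

\begin{theorem}\label{T.strong}
Assume the $\GCH$. There is a class forcing extension with the same cofinalities, the same measurable cardinals and the same strong cardinals as the ground model, whose $\HOD$ has no measurable cardinals.
\end{theorem}

\begin{proof}
Let $I$ consist of all Mahlo cardinals, and consider $V_1$. A measurable cardinal of $\HOD$ would be Mahlo in $V\of\HOD$, so there is none, by Lemma~\ref{L.hod}. The forcing after the Cohen real is countably closed, so it creates no measurable or strong cardinals, by Lemma~\ref{L.approx}. The Cohen real destroys none, so it remains to preserve those of $V$.

Let $j:V\to M$ have critical point $\kappa$, and suppose that $\lambda<j(\kappa)$, $H_\lambda\of M$ and
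$$M=\{j(h)(a)\mid h:V_\kappa\to V,\ a\in H_\lambda\},$$
where either $\lambda=\kappa^+$ or $\lambda=\nu^{+8}$ for a limit cardinal $\nu>\kappa$. A measurable cardinal has an embedding of the first kind, and a strong cardinal has one of the second kind for each $\nu$. In both cases $M$ is closed under $\kappa$-sequences, and the forcing below $\lambda$ is the same in $M$ as in $V$. It suffices to lift $j$, within $V_1$, so that $j(\vec f)\res\lambda=\vec f\res\lambda$ and $j(G)_\lambda=G_\lambda$.

There are only $\kappa^+$ functions $h:V_\kappa\to\kappa^+$, and each is bounded. Therefore:
\begin{itemize}
\item[$(\dagger)$] $j[\kappa^+]$ is cofinal in $j(\kappa^+)$, and $j(\kappa^+)$ is the union of $\kappa^+$ many sets in $M$, each of size at most $\lambda$ in $M$.
\end{itemize}
So Lemma~\ref{L.lift}(1) applies to ${\leq}\lambda$-closed posets having at most $j(\kappa^+)$ maximal antichains.

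\step{Lifting through $\F$.}
Construct in $V$ an $M$-generic filter for the part of $j(\F)$ in the interval $(\lambda,j(\kappa))$. Together with $\vec f\res\lambda$, it lifts $j$ to $V[\vec f\res\kappa]$. The rest of $\vec f$ transfers by Lemma~\ref{L.lift}(2). We obtain $j:V[\vec f]\to M[j(\vec f)]$, with $j(\vec f)\res[\kappa,\infty)$ available in $V^{(\kappa)}$.

The next two constructions take place in $V^{(\kappa)}[G]$. Each $\kappa$-sequence of this model has a $\P_{\kappa+1}$-name of size $\kappa$, which lies in $V[\vec T\res\kappa]$ and hence in $M[\vec T\res\kappa]$. So every inner model of $V^{(\kappa)}[G]$ that includes $M[\vec T\res(\kappa+1)][G_{\kappa+1}]$ is closed under $\kappa$-sequences in $V^{(\kappa)}[G]$.

\step{Lifting through $\P_\kappa$.}
Apply Lemma~\ref{L.factor}(1) on the $M$ side. The part of $j(\P_\kappa)$ after $\lambda$ is ${\leq}\lambda$-closed in $M[\vec T\res\lambda][j(\vec f)\res[\lambda,\infty)][G_\lambda]$, so we can construct a generic for it over this model. By Easton's lemma it is generic over $M[j(\vec f)][G_\lambda]$. This lifts $j$ to $V[\vec f][G_\kappa]$.

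\step{Lifting through stage $\kappa$.}
Since $j(f_\kappa)$ is defined, we may work with $\Y_\kappa$ and $Y=Y_\kappa$ in place of $\R(T_\kappa)$ and its generic. Let
$$M^*=M[j(\vec T\res\kappa)][j(\vec f\res[\kappa,\infty))][j(G_\kappa)].$$
This model is closed under $\kappa$-sequences in $V^{(\kappa)}[G]$, and $j(\Y_\kappa)$ is ${<}j(\kappa)$-closed in it. Since $M[j(\vec f)][j(G_\kappa)]$ is a $j(\kappa)$-c.c.\ extension of $M^*$, it suffices by Easton's lemma to find an $M^*$-generic filter containing $j(p)$ for every $p$ in the filter given by $Y$. We use partial master conditions, in the style of Magidor \cite{Magidor}.

Call $q\in j(\Y_\kappa)$ \emph{good of height $\gamma<\kappa^+$} if $\delta_q\geq\kappa$, $j[\gamma+1]\of a_q\of j(\gamma)+1$, and for all $\beta\leq\gamma$,
$$q(i,j(\beta))=\begin{cases}j(Y(i,\beta))&\text{if }i<\kappa,\\ q(i,j(\gamma))\cap j(\beta)&\text{if }\kappa\leq i<\delta_q.\end{cases}$$
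Such a $q$ extends $j(p)$ for every $p$ in the filter with $a_p\of\gamma+1$. There is a good condition of height $0$, with $\delta_q=\kappa$. Good conditions can be extended in three ways.

First, we can raise the height from $\gamma$ to any $\gamma'<\kappa^+$. Add the rows $j(\beta)$ for $\gamma<\beta\leq\gamma'$, with entries $j(Y(i,\beta))$ for $i<\kappa$ and $q(i,j(\gamma))$ for $i\geq\kappa$. The result is in $M^*$ by closure under $\kappa$-sequences.

Second, we can meet any family in $M^*$ of at most $\lambda$ maximal antichains. By the chain condition and $(\dagger)$, the rows mentioned in the family are bounded by some $j(\gamma')$. Raise the height above $\gamma'$, extend below a member of each antichain, and discard any rows above the top row that we had before extending. The result is good, by the definition of the order.

Third, suppose that these steps have produced a descending sequence of limit length less than $\kappa^+$, with strictly increasing heights whose supremum is $\gamma$. Take its union and add the row $j(\gamma)$. In a column $i<\kappa$, use the entry $j(Y(i,\gamma))$. In a column $i\geq\kappa$, the entry in the top row has not changed since that column was first added, and we use this finite set. The result is in $M^*$ and is good.

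By $(\dagger)$, we can meet all maximal antichains of $M^*$ in $\kappa^+$ steps, with heights cofinal in $\kappa^+$. So $j$ lifts through stage $\kappa$. The rest of $G$ transfers by Lemma~\ref{L.lift}(2), and this completes the lift.
\end{proof}

\section{Subcompact cardinals, with no measurable cardinals in HOD}\label{S.sub}

A cardinal $\kappa$ is \emph{subcompact} (Jensen) if for every $A\of H_{\kappa^+}$ there are $\alpha<\kappa$, $\bar A\of H_{\alpha^+}$ and an elementary embedding
$$\pi:(H_{\alpha^+},\in,\bar A)\to(H_{\kappa^+},\in,A)$$
with critical point $\alpha$. We call $\pi$ a \emph{witness} for $A$. Its critical point is $1$-extendible, and in particular measurable. If $\kappa$ is measurable and subcompact, then it is subcompact in every normal ultrapower, since the witnesses lie in $H_{\kappa^+}$. So every normal measure on $\kappa$ concentrates on subcompact cardinals. It follows that if there is a proper class of subcompact cardinals, there is a proper class of non-measurable ones.

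\begin{theorem}\label{T.sub}
Assume the $\GCH$. There is a class forcing extension with an inner model $V_2$ of $\mathrm{ZFC}$, containing the ground model and having the same cofinalities, such that
\begin{enumerate}
\item every non-measurable subcompact cardinal of the ground model is subcompact in $V_2$;
\item $\HOD^{V_2}$ has no measurable cardinals.
\end{enumerate}
\end{theorem}

The difficulty is that $H_{\kappa^+}$ must resemble $H_{\alpha^+}$, and so must contain the initial segments of a generic array. But the whole array at $\kappa$ would pull back under a witness to the wrong kind of object at $\alpha$. We shall therefore add the initial segments of an array at $\kappa$ without adding the array.

\begin{proof}
As before, let $V$ be the extension of the ground model $V_0$ by a Cohen real. Let $J$ be the class of non-measurable subcompact cardinals of $V$, which includes those of $V_0$. Let $I$ consist of all other Mahlo cardinals, and form $V_1$ and $W$ as in Section~\ref{S.strong}.

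\step{The model.}
For Mahlo $\kappa$, call an array on $\kappa$ \emph{small} if it lies in $W_\kappa$ and has fewer than $\kappa$ nonempty entries. If $e$ is small, then $p\mapsto p\oplus e$ is an automorphism of the dense open set of conditions in $\Y_\kappa$ whose domains include the nonempty entries of $e$. So $Y\oplus e$ is generic whenever $Y$ is. Any two conditions have extensions with the same domain, so a generic can be moved in this way to pass through any given condition.

Let $\D_\kappa$ consist of the functions $d\in N_\kappa$, defined on an ordinal below $\kappa^+$, such that each $d(\eta)$ is a small array whose nonempty entries are in rows below $\eta$. Order $\D_\kappa$ by extension. For $\kappa\in J$ it is ${\leq}\kappa$-closed in $V_1$. Given a generic $(Y,D)$ for $\Y_\kappa\times\D_\kappa$, put
$$Z=\langle (Y\res\eta)\oplus D(\eta)\mid\eta<\kappa^+\rangle.$$
Write $D\oplus e$ for the function $\eta\mapsto D(\eta)\oplus(e\res\eta)$. The key point is:
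\begin{itemize}
\item[$(*)$] If $e$ is small, then $(Y\oplus e,D\oplus e)$ is generic and gives the same $Z$.
\end{itemize}

Let $\Y$ be the Easton product of the $\Y_\kappa$ for $\kappa\in J$, computed in $W$. Let $\D$ be the Easton product of the $\D_\kappa$ for $\kappa\in J$, computed in $V_1$. Force with $\Y\times\D$ over $V_1$, obtaining $Y_\kappa$, $D_\kappa$ and $Z_\kappa$ for $\kappa\in J$, and let $V_2=\bigcup_\lambda V_1[\vec Z\res\lambda]$.

Let $\lambda$ be regular. The part of $\Y$ above $\lambda$ is ${\leq}\lambda$-closed in $W$, and hence in $V^{(\lambda)}[G]$. So it is ${\leq}\lambda$-distributive in $V_1$, by Lemma~\ref{L.factor}(1) and Easton's lemma. The part of $\D$ at $\kappa\geq\lambda$ is ${\leq}\lambda$-closed in $V_1$. The remaining part of $\Y\times\D$ is $\lambda^+$-c.c.\ after these two parts are added. It follows that $V_2$ is a model of $\mathrm{ZFC}$ with the same cofinalities as $V_1$, and with the same values of the continuum function at coding points and at inaccessible cardinals.

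For Mahlo $\alpha$ put $C_\alpha=N_\alpha[\vec Z\res\alpha]$. By the factorization just given and Lemma~\ref{L.factor}(3), for every $\alpha\in I\cup J$ we have
\begin{equation}\label{E.H}
H_{\alpha^+}^{V_2}=H_{\alpha^+}^{C_\alpha[Y_\alpha]}.
\end{equation}
For $\alpha\in J$, this uses that $\D_\alpha$ adds no subsets of $\alpha$, and that each $Y_\alpha\res\eta$ differs from $Z_\alpha(\eta)$ by a small array. Likewise, for $\kappa\in J$, every subset of $H_{\kappa^+}^{V_2}$ in $V_2$ lies in $C_\kappa[Z_\kappa]$.

\step{There are no measurable cardinals in $\HOD^{V_2}$.}
The codes are intact, so $W\of\HOD^{V_2}$. Any two conditions in $\Y\times\D$ have extensions with the same domains in every coordinate. Adding their difference is an isomorphism of the cones below them. It changes $\vec Z$ by a sequence in $V_1$, and so it does not change $V_2$. Hence every statement about $V_2$ with parameters in $V_1$ is decided by the trivial condition. The definitions of $\Y\times\D$ and $V_2$ over $V_1$ use only $V$, $\vec T$ and $G$. So the proof of Lemma~\ref{L.hod} applies, and shows that no $\alpha\in I$ is measurable in $\HOD^{V_2}$.

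Suppose that $U$ is a measure on $\kappa\in J$ in $\HOD^{V_2}$. If $a\of P(\kappa)$ is countable in $V_0$, then $U$ agrees on $a$ with a principal ultrafilter, so $U\cap a\in V_0$. All the forcing after the Cohen real is countably closed, so $U\cap V_0\in V_0$ by Lemma~\ref{L.approx}. Then $\kappa$ is measurable in $V_0$ and in $V$, contrary to $\kappa\in J$. This proves (2).

\step{Subcompactness.}
Fix $\kappa\in J$ and suppose that $A\of H_{\kappa^+}$ has no witness in $V_2$. Since $A\in C_\kappa[Z_\kappa]$, we may define $A$ from $Z_\kappa$ and a parameter in $C_\kappa$. This definition gives a $\Y_\kappa\times\D_\kappa$-name $\dot A$ over $C_\kappa$ whose value depends only on $Z$. By $(*)$, the structure
$$\mathfrak A=(H_{\kappa^+}^{C_\kappa[Y]},\in,\dot A^{(Y,D)})$$
is unchanged when $(Y,D)$ is replaced by $(Y\oplus e,D\oplus e)$ for small $e$. Some condition $(r,d)$ forces that $\mathfrak A$ has no witness. Each element of $\mathfrak A$ has a $\Y_\kappa$-name in $H_{\kappa^+}^{C_\kappa}$. Let $\Sigma\of H_{\kappa^+}^{C_\kappa}$ be the set of triples $(p,\varphi,\vec\tau)$, with $\vec\tau$ a tuple of such names, for which $p\in\Y_\kappa\times\D_\kappa$ forces $\mathfrak A\models\varphi(\vec\tau)$.

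Apply subcompactness in $V$ to a predicate coding the forcing below $\kappa$ and names for $\Sigma$ and $(r,d)$. The critical point $\alpha$ of the witness is measurable, so $\alpha\in I$. The three forcings $\F\res\kappa$, $\P_\kappa$ and $(\Y\times\D)\res\kappa$ are $\kappa$-c.c.\ and have bounded supports. Their versions at $\alpha$ are fixed pointwise by the witness, which therefore lifts through each of them in turn. Restricting the lift, we obtain an elementary embedding
$$\pi:(H_{\alpha^+}^{C_\alpha},\in,\Y_\alpha,\D_\alpha,\bar\Sigma)\to(H_{\kappa^+}^{C_\kappa},\in,\Y_\kappa,\D_\kappa,\Sigma),$$
with $\bar\Sigma\in C_\alpha$, $\pi\in C_\kappa$, and $(r,d)=\pi(\bar r,\bar d)$ for some $(\bar r,\bar d)$. Moreover $\pi\res\alpha^+\in V$, and the restriction of $\pi$ to $H_{\alpha^+}^{N_\alpha}$ lies in $N_\kappa$.

\step{A generic at $\alpha$.}
The pair $(Y_\alpha,f_\alpha)$ is generic over $C_\alpha$ for $\Y_\alpha\times\Add(\alpha^+,1)^V$. We may regard $f_\alpha$ as a function $h:\alpha^+\to\alpha^+$, generic for the forcing with initial segments from $V$. List in $V$ the $\alpha^+$ many nice $(\F\res\alpha)*\P_\alpha$-names for small arrays on $\alpha$. Let $\bar D(\eta)$ be the value of the name with index $h(\eta)$, restricted to rows below $\eta$. Every condition in $\D_\alpha$ is the value of a sequence of such names lying in $V$. So evaluation is a projection onto $\D_\alpha$, and $(Y_\alpha,\bar D)$ is $\Y_\alpha\times\D_\alpha$-generic over $C_\alpha$.

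Add a small array to $Y_\alpha$, obtaining $\bar Y$, and change an initial segment of $\bar D$, so that the generic filter $g$ given by $(\bar Y,\bar D)$ contains $(\bar r,\bar d)$. Both $\bar Y$ and $\bar D$ lie in $V_1$, and $\bar Y\res\gamma\in W$ for each $\gamma<\alpha^+$.

\step{A master condition.}
For $\gamma<\alpha^+$, let $e_\gamma$ be the array on $\kappa$ with
$$e_\gamma(i,\pi(\beta))=\pi(\bar Y(i,\beta))\qquad(i<\alpha,\ \beta<\gamma)$$
and all other entries empty. It is small, since $\bar Y\res\gamma\in W$ and $\pi\res\alpha^+\in V$. Let $r^*\in\Y_\kappa$ have domain $\alpha\times\pi[\alpha^+]$ and only empty entries. For $\eta<\sup\pi[\alpha^+]$, let
$$d^*(\eta)=\pi(\bar D\res\gamma)(\eta)\oplus(e_\gamma\res\eta),$$
where $\gamma$ is any ordinal with $\pi(\gamma)>\eta$. This does not depend on $\gamma$. The sequence $d^*$ lies in $V_1$, so it is a condition in $\D_\kappa$.

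Let $(Y,D)$ be generic over $C_\kappa$ below $(r^*,d^*)$, and let $g_\gamma$ be the filter given by $(Y\oplus e_\gamma,D\oplus e_\gamma)$. All these filters give the same structure $\mathfrak A$. We claim that
\begin{itemize}
\item[$(**)$] if $p\in g$, then $\pi(p)\in g_\gamma$ for all sufficiently large $\gamma<\alpha^+$.
\end{itemize}
Let $p=(p_0,p_1)$, and take $\gamma$ above the rows of $p_0$ and the length of $p_1$. By the definition of $d^*$, the function $D\oplus e_\gamma$ extends $\pi(\bar D\res\gamma)$, and hence $\pi(p_1)$. The array $Y\oplus e_\gamma$ agrees with $\pi(p_0)$, since $Y$ is empty on the domain of $r^*$. It remains to check that its entries in the rows of $\pi(p_0)$ form a chain in each column $i\geq\delta_{p_0}$. For $i<\alpha$ this holds because $p\in g$. For $i\geq\alpha$ it holds because $Y$ is generic below $r^*$. This proves $(**)$. In particular $(r,d)$ lies in some $g_\gamma$, so $\mathfrak A$ has no witness.

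\step{The witness.}
For a $\Y_\alpha$-name $\tau\in H_{\alpha^+}^{C_\alpha}$, put
$$\pi^+(\tau^{\bar Y})=\pi(\tau)^{Y\oplus e_\gamma},$$
where $\gamma$ bounds the rows mentioned in $\tau$. The value does not depend on $\gamma$, because $\pi(\tau)$ mentions only rows below $\pi(\gamma)$, and $e_{\gamma'}\res\pi(\gamma)=e_\gamma$ for $\gamma'\geq\gamma$. The embedding $\pi$ preserves the forcing relation for atomic formulas. So by $(**)$, the map $\pi^+$ is well defined and is an $\in$-isomorphism onto its range. It extends $\pi$, and its domain is the true $H_{\alpha^+}$, by \eqref{E.H}.

Suppose that $\mathfrak A\models\exists x\,\varphi(x,\pi^+(\vec\tau^{\,\bar Y}))$. By the elementarity of $\pi$ with respect to $\Sigma$, there are densely many $p$ such that either $\pi(p)$ forces $\neg\exists x\,\varphi(x,\pi(\vec\tau))$, or $\pi(p)$ forces $\varphi(\pi(\sigma),\pi(\vec\tau))$ for some name $\sigma\in H_{\alpha^+}^{C_\alpha}$. This dense set is in $C_\alpha$, so $g$ meets it. By $(**)$ the second alternative holds, and $\pi^+(\sigma^{\bar Y})$ satisfies $\varphi$. By the Tarski--Vaught test, the range of $\pi^+$ is elementary in $\mathfrak A$. Finally, $\pi^+$ lies in $C_\kappa[Y]$ and has size $\alpha^+$, so it belongs to $\mathfrak A$. It is thus a witness, which is a contradiction.
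\end{proof}

\section{Questions and Limitations}\label{S.limits}

Say that $\HOD$ is \emph{correct at $\beta$} if $\beta^+=(\beta^+)^{\HOD}=(2^\beta)^{\HOD}$. In the models of Theorems~\ref{T.strong} and~\ref{T.sub}, $\HOD$ is correct at every inaccessible cardinal. We show that among such models, Theorem~\ref{T.sub} cannot be extended to a measurable subcompact cardinal.

Call $\beta$ \emph{full} if every subset of $\beta$ whose proper initial segments are in $\HOD$ is itself in $\HOD$. Every normal measure $U$ on a cardinal $\kappa$ concentrates on full cardinals. Indeed, let $j:V\to M$ be the ultrapower. The models $\HOD$ and $\HOD^M$ agree on $V_\kappa$. If the proper initial segments of $X\of\kappa$ lie in this common part, then those of $j(X)$ lie in $\HOD^M$, and $X=j(X)\cap\kappa$ is one of them.

\begin{theorem}\label{T.limit}
If $\beta$ is subcompact and full, and $\HOD$ is correct at $\beta$, then $\beta$ is a limit of cardinals that are measurable in $\HOD$. Consequently, $\HOD$ has measurable cardinals whenever some normal measure concentrates on subcompact cardinals at which $\HOD$ is correct.
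\end{theorem}

\begin{proof}
In $\HOD$, choose an enumeration $\langle X_\xi\mid\xi<\beta^+\rangle$ of $P(\beta)^{\HOD}$, and surjections $e_\xi:\beta\to\xi$ for $\beta\leq\xi<\beta^+$. Let $\pi:H_{\alpha^+}\to H_{\beta^+}$ be a witness for a predicate coding these sequences and $\HOD\cap V_\beta$. We may take $\alpha$ arbitrarily large below $\beta$.

Let $x=\pi[\alpha^+]$ and $\gamma=\sup x$. Then $x$ is $\omega$-closed and cofinal in $\gamma$, and $x\cap\xi=e_\xi[\alpha]$ for every $\xi\in x\setminus\beta$. Since $\gamma$ has uncountable cofinality, two sets with these properties have cofinal intersection, and hence are equal. So $x\in\HOD$.

If $X\in P(\alpha)^{\HOD}$, then the proper initial segments of $\pi(X)$ lie in $\HOD$, by elementarity. So $\pi(X)\in\HOD$ by fullness, and by elementarity again $\pi(X)=X_\xi$ for some $\xi\in x$. Conversely, if $\xi\in x$, then $X_\xi=\pi(X_\xi\cap\alpha)$. Therefore
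$$\{X\in P(\alpha)^{\HOD}\mid\alpha\in\pi(X)\}=\{X_\xi\cap\alpha\mid\xi\in x,\ \alpha\in X_\xi\}\in\HOD,$$
and this set is a measure on $\alpha$ in $\HOD$.
\end{proof}

Without the assumption of correctness, Woodin's method of stationary partitions gives the following local form of his theorem.

\begin{theorem}\label{T.zfc}
If $\kappa$ is $(2^{2^\kappa})^+$-supercompact, then $\HOD$ has a measurable cardinal.
\end{theorem}

\begin{proof}
Let $\lambda=(2^{2^\kappa})^+$, and let $j:V\to M$ be a $\lambda$-supercompactness ultrapower. It suffices to find a measurable cardinal in $N=\HOD^M$. Let $\vec X\in N$ enumerate $P(\kappa)^N$ in order type $\delta=(2^\kappa)^N$. Then $(2^\delta)^N<\lambda$. By Lemma~\ref{L.woodin} applied in $M$, we may assume that $N$ contains a partition $\vec S$ of the ordinals below $\lambda$ of cofinality $\omega$ into $\delta$ sets that are stationary in $M$, and hence in $V$.

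Since $j[\lambda]$ is $\omega$-closed and cofinal in $\gamma=\sup j[\lambda]$, we have Solovay's identity
$$j[\delta]=\{\xi<j(\delta)\mid j(\vec S)_\xi\cap\gamma\text{ is stationary in }\gamma\}.$$
The model $j(M)$ is closed under $\lambda$-sequences, so it computes this set correctly. Hence $j[\delta]\in j(N)=\HOD^{j(M)}$. If $U$ is the normal measure derived from $j$, then
$$U\cap N=\{j(\vec X)_\xi\cap\kappa\mid\xi\in j[\delta],\ \kappa\in j(\vec X)_\xi\}\in j(N).$$
Since $N$ and $\HOD$ agree on $V_\kappa$, the models $j(N)$ and $N$ agree on $V_{j(\kappa)}$. So $U\cap N\in N$, and $\kappa$ is measurable in $N$.
\end{proof}

Nor can ``measurable'' be replaced by ``Ramsey'' in the conclusion about $\HOD$ in Theorem~\ref{T.strong}, as long as $\HOD$ is correct at inaccessible cardinals. The argument uses weak amenability, as do the related results in \cite{AFF,BCGHP}.

\begin{observation}
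If a normal measure $U$ on $\kappa$ concentrates on cardinals at which $\HOD$ is correct, then it concentrates on cardinals that are Ramsey in $\HOD$.
\end{observation}

\begin{proof}
Let $j:V\to M$ be the ultrapower and $N=\HOD^M$. If $\langle X_i\mid i<\kappa\rangle\in N$ is a sequence of subsets of $\kappa$, then the bounded pieces of its image under $j$ lie in $N$. So $\{i\mid X_i\in U\}\in N$. Given $c:[\kappa]^{<\omega}\to2$ in $N$, the usual proof of Rowbottom's theorem now gives, for each $n$, a set in $U\cap N$ that is homogeneous for $c\res[\kappa]^n$. By correctness, these sets belong to a single family $\mathcal F\in N$ of size $\kappa$ in $N$. Since $U\cap\mathcal F\in N$, we can choose such a sequence of sets within $N$. Its intersection is in $U$ and is homogeneous for $c$.
\end{proof}

The following remain open to us.

\begin{question}
Does a measurable subcompact cardinal imply, in $\mathrm{ZFC}$ alone, that $\HOD$ has a measurable cardinal? Can there be a measurable cardinal but no Ramsey cardinal in $\HOD$?
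\end{question}

A negative answer to the first question, or a positive answer to the second, requires a model in which $\HOD$ fails to be correct at many inaccessible cardinals.

\section{Appendix: background material}\label{S.appendix}

We record the forms in which known results are used above. For the first three lemmas see \cite{Jech,Cummings}.

\begin{lemma}[Easton's lemma]
Suppose that $\lambda$ is regular, $\P$ is $\lambda$-c.c.\ and $\Q$ is ${<}\lambda$-closed. Then any $V$-generic filters for $\P$ and $\Q$ are mutually generic, and $\Q$ is ${<}\lambda$-distributive in the extension by $\P$.
\end{lemma}

We also use the following variant, which is seen by considering nice names. If $\Q$ is ${\leq}\lambda$-distributive and forces that $\P$ is $\lambda^+$-c.c., then $\Q$ adds no $\lambda$-sequences to the extension by $\P$.

\begin{lemma}\label{L.inter}
Suppose that $g\of\P$ is $V$-generic and $V\of N\of V[g]$ is a model of $\mathrm{ZFC}$. Then $N$ is a generic extension of $V$ by a complete subalgebra of the completion of $\P$, and $V[g]$ is a generic extension of $N$ by a quotient of $\P$. If $\P$ is $\lambda$-c.c.\ for a regular $\lambda$, then so are both of these.
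\end{lemma}

\begin{lemma}\label{L.lift}\
\begin{enumerate}
\item Suppose that $M$ is an inner model closed under $\kappa$-sequences, $\lambda\geq\kappa$, and $\Q$ is ${\leq}\lambda$-closed in $M$. If the maximal antichains of $\Q$ in $M$ are covered by $\kappa^+$ many sets in $M$, each of size at most $\lambda$ in $M$, then there is an $M$-generic filter below any condition.
\item Suppose that $j:V\to M$ is elementary and every element of $M$ has the form $j(h)(a)$, where the domain of $h$ has size $\kappa$. If $H$ is $V$-generic for ${\leq}\kappa$-distributive forcing, then $j[H]$ generates an $M$-generic filter, and $j$ lifts to $V[H]$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Hamkins \cite{Approx}]\label{L.approx}
Suppose that $V^*$ is obtained from $V$ by adding a Cohen real and then forcing with a countably closed set or class poset. If $X\of V$ is a set in $V^*$ and $X\cap a\in V$ for every $a$ that is countable in $V$, then $X\in V$. Every measurable, strong or supercompact cardinal of $V^*$ has the same property in $V$.
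\end{lemma}

\begin{lemma}[Woodin; see \cite{WDR}]\label{L.woodin}
Suppose that $\lambda$ is regular and uncountable and $(2^\delta)^{\HOD}<\lambda$. If $\HOD$ contains no partition of $\{\xi<\lambda\mid\operatorname{cf}(\xi)=\omega\}$ into $\delta$ sets that are stationary in $V$, then $\lambda$ is measurable in $\HOD$.
\end{lemma}

\end{document}
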